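\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}

\title[Rado-Type Rank Formulas]{Rado-Type Rank Formulas for Extreme Quantum Measurements and Interference Alignment}
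\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81P15, 94A40; Secondary 16G20, 42C15, 05B35}
\keywords{extreme POVMs, quantum instruments, interference alignment, Rado's theorem, generic rank, quiver representations}

\begin{document}

\begin{abstract}
We determine the rank vectors of extreme quantum measurements, and the
symmetric multi-antenna networks on which linear interference alignment is
feasible.  Each question asks when a block Jacobian has maximal rank at a
generic point.  We prove that an extreme positive operator valued measure on
$\C^n$ with effects of ranks $r_1,\dots,r_\ell$ exists exactly when
$\sum r_i\ge n$, $\sum r_i^2\le n^2$, and $r_i+r_j\le n$ for $i\ne j$.  The
classification extends to quantum instruments, and it persists when the spectra
of an irreducible measurement are held fixed.  For networks we obtain a closed
feasibility criterion, valid for any number of users and cells.  It shows that
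counting equations and unknowns decides feasibility throughout the range in
which this was conjectured.  Both proofs begin with Schofield's block analogue
of Rado's rank formula.  The main step is to evaluate that formula, by a
quadratic inequality in the first problem and by symmetry and reflection in
the second.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many existence questions about matrices reduce to the generic rank of a
Jacobian.  Rado's theorem \cite{Rado} computes this rank when each column can
be chosen freely in a prescribed subspace.  Li \cite{Li} recently showed, for
a completion problem on unit-norm tight frames, that Rado's count remains exact
although a moment equation ties the columns together, and deduced the dimension
of the generic fibers.  We study generic ranks in two classification problems
in which the columns come in blocks with shared entries.  The first concerns
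quantum measurements, which satisfy a moment equation of the same kind as tight
frames.  The second concerns interference alignment in wireless networks.

Write $M_n$ for the complex $n\times n$ matrices.  An \emph{instrument} on
$\C^n$ with output dimensions $m_1,\dots,m_\ell\ge1$ is a unital completely
positive map $\Phi:\bigoplus_iM_{m_i}\to M_n$.  It can be written as
\begin{equation}\label{eq:moment}
\Phi(Y_1,\dots,Y_\ell)=\sum_{i=1}^\ell\sum_{s=1}^{r_i}T_{is}^*Y_iT_{is},
\qquad
\sum_{i,s}T_{is}^*T_{is}=I_n,
\end{equation}
where $T_{i1},\dots,T_{ir_i}\in\C^{m_i\times n}$ are linearly independent for
each $i$.  The integers $r_i\ge0$ depend only on $\Phi$ and are its
\emph{Kraus ranks}.  For $\ell=1$ an instrument is a quantum channel.  If every
$m_i=1$, it is a positive operator valued measure (POVM), that is, a list of
\emph{effects} $E_i\ge0$ with sum $I_n$, and $r_i$ is the rank of $E_i$.

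Instruments with given $n$ and $m_i$ form a compact convex set.  By the
criterion of Arveson \cite[Theorem~1.4.6]{Arveson} and Choi \cite{Choi},
$\Phi$ is an extreme point if and only if the linear map
\[
\Psi_T:\bigoplus_iM_{r_i}\longrightarrow M_n,
\qquad
(X_i)\longmapsto\sum_{i,s,s'}(X_i)_{ss'}T_{is}^*T_{is'},
\]
is injective.  This tests a given instrument, but does not say which ranks can
occur.  Our first theorem gives the complete list.

\begin{theorem}[Ranks of extreme instruments]\label{thm:main}
An extreme instrument on $\C^n$ with output dimensions $m_i$ and Kraus ranks
$r_i$ exists if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_im_ir_i\ge n$;
\item $\sum_ir_i^2\le n^2$;
\item $r_j\le m_j(n-r_i)$ whenever $i\ne j$ and $m_i=1$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Ranks of extreme POVMs]\label{cor:povm}
An extreme POVM on $\C^n$ with effects of ranks $r_1,\dots,r_\ell$ exists if
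and only if
\[
\sum_ir_i\ge n,\qquad \sum_ir_i^2\le n^2,\qquad r_i+r_j\le n\quad(i\ne j).
\]
\end{corollary}

The necessity of the conditions in Corollary~\ref{cor:povm} is known
\cite{DLP}, as is the bound (b) for instruments \cite{DPS}.  Haapasalo and
Pellonp\"a\"a \cite{HP} took up the problem of listing the possible rank
vectors and related it to packing squares of sides $r_i$ into a square of side
$n$.  Example~\ref{ex:packing} shows that such a packing need not exist.  For a
single channel the answer is known \cite{FL,daSilva}.  The closest result in
algebraic geometry is the computation by Carlini, Catalisano and Geramita
\cite{CCG} of the quadrics containing a generic arrangement of subspaces, which
concerns symmetric rather than Hermitian matrices.

The same ranks occur under a much finer moment constraint.  Call a POVM
\emph{irreducible} if only scalar matrices commute with all of its effects.

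\begin{theorem}[Prescribed spectra]\label{thm:spectra}
Let $(E_i)$ be an irreducible POVM whose ranks satisfy the inequalities of
Corollary~\ref{cor:povm}.  Then $(E_i)$ is a limit of extreme POVMs $(E_i')$
such that each $E_i'$ has the same eigenvalues and multiplicities as $E_i$.
\end{theorem}

This applies, for example, to irreducible tight fusion frames, whose effects
are multiples of projections.

We turn to the second problem.  A \emph{network} is a finite bipartite
multigraph with a set $\cS$ of senders, a set $\cR$ of receivers, and a
nonempty set $\cE$ of interference links $\eps:j\to i$, where $j\in\cS$ and
$i\in\cR$.  It is \emph{symmetric} if its automorphism group is transitive on
$\cS$ and on $\cR$.  Each sender then lies on the same number $p$ of links, and
each receiver on the same number $q$.  Suppose that a sender has $M$ antennas
and transmits $d$ streams, and that a receiver has $N$ antennas and decodes $e$
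streams, where $1\le d\le M$ and $1\le e\le N$.  Given channel matrices
$H_\eps\in\C^{N\times M}$, an \emph{alignment} consists of subspaces
$U_j\subseteq\C^M$ of dimension $d$ and $U_i\subseteq\C^N$ of dimension $N-e$
with
\[
H_\eps U_j\subseteq U_i\qquad(\eps:j\to i).
\]
Alignment is \emph{feasible} if it exists for generic $(H_\eps)$.  This is the
standard problem for constant channels without symbol extensions \cite{YGJK}.
The channels carrying the desired signals are generic and independent of the
$H_\eps$, so they impose no further condition.

Put $\kappa=pq$ and define
\[
c_0=1,\qquad c_{k+1}=1-\frac1{\kappa c_k}.
\]
For $\kappa\le3$ the sequence reaches zero, and we let $\Sigma_\kappa$ be its
set of terms.  These sets are $\{1,0\}$, $\{1,\frac12,0\}$ and
$\{1,\frac23,\frac12,\frac13,0\}$.  For $\kappa\ge4$ the sequence decreases
strictly to $c_\infty=\frac12\bigl(1+\sqrt{1-4/\kappa}\bigr)$, and we put
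\[
\Sigma_\kappa=\{c_k:k\ge0\}\cup[1-c_\infty,c_\infty]\cup\{1-c_k:k\ge0\}.
\]
In every case $\Sigma_\kappa$ is invariant under $c\mapsto1-c$.

\begin{theorem}[Feasibility and fiber dimension]\label{thm:align}
On a symmetric network, alignment is feasible if and only if some
$c\in\Sigma_\kappa$ satisfies
\begin{equation}\label{eq:criterion}
N\ge e+c\,qd
\qquad\text{and}\qquad
M\ge d+(1-c)\,pe.
\end{equation}
In that case the alignments for generic channels form a smooth projective
variety of pure dimension
$|\cS|\,d(M-d)+|\cR|\,e(N-e)-|\cE|\,de$.
\end{theorem}

One may read $c$ as the share of the interference that is cancelled at the
receivers.  If every $c\in[0,1]$ were allowed, \eqref{eq:criterion} would say
only that there are at least as many unknowns as equations.  Systems with that
property are called \emph{proper}.

The principal example has $K\ge2$ cells, each with $L$ senders and one receiver
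that decodes $e=Ld$ streams.  Every sender interferes with the receivers of all
other cells.  For $L=1$ this is the $K$-user interference channel.

\begin{corollary}[Proper systems]\label{cor:proper}
In the network with $K$ cells of $L$ senders, suppose that
\[
\frac{M+N}{KL+1}\le\frac{MN}{LM+N}.
\]
Then alignment is feasible if and only if $M+N\ge(KL+1)d$.
\end{corollary}

Yetis, Gou, Jafar and Kayran \cite{YGJK} raised the feasibility problem and
introduced properness.  For the $K$-user channel, properness is known to suffice
under divisibility assumptions \cite{RLL}, when $M=N$ and $K\ge3$ \cite{BCT},
and when $\min(M,N)\ge2d$ \cite{RLW}.  The case $K=3$ was solved in
\cite{BCT,WGJ}.  Gonz\'alez, Beltr\'an and Santamar\'ia \cite{GBS} gave a
randomized test and conjectured the answer for all $K$: a piecewise linear bound
when $M$ and $N$ are far apart, and properness otherwise.  The piecewise linear
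regime was treated by Liu and Yang \cite{LY}; see also \cite{SY} for cellular
networks.  To our knowledge, sufficiency of properness in the whole of the
remaining regime, which is Corollary~\ref{cor:proper}, was open.
Theorem~\ref{thm:align} covers both regimes, and every symmetric pattern of
links.

The proofs have three steps.  We identify a Jacobian, show
that its generic rank is limited only by Rado-type subspace obstructions, and
restore the moment equation or pass to fibers.  Since our columns share
entries, Rado's theorem itself does not apply.  Its replacement is a theorem of
Schofield \cite{Schofield} on representations of quivers, and a connection
between quivers and alignment was already noted in \cite{BCT}.  Schofield's
formula is recursive, and our contribution is to evaluate it.  For measurements
this is the inequality of Proposition~\ref{prop:quadratic}.  For networks we
combine a symmetry argument with the reflections of Bernstein, Gelfand and
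Ponomarev \cite{BGP}.  The corresponding computation for a single sender and
receiver joined by parallel links goes back to Kac \cite{Kac} and Reineke
\cite{Reineke}.

Section~\ref{sec:jacobian} sets up the Jacobian and states the rank formula.
Section~\ref{sec:realization} proves Theorems~\ref{thm:main} and
\ref{thm:spectra}, and Section~\ref{sec:networks} proves
Theorem~\ref{thm:align}.  Section~\ref{sec:consequences} contains the proof of
Corollary~\ref{cor:proper}, the closure of the set of extreme instruments, and
examples.  Appendix~\ref{app:rank} reproduces a proof of the rank formula.

\section{Jacobian ranks and the block Rado formula}\label{sec:jacobian}

In this section the network need not be symmetric.  The results are due to
Schofield \cite[Sections~3 and 5]{Schofield}.  A statement about a complex
variety holds \emph{generically} if it holds on a dense Zariski-open subset.

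\subsection{The block Jacobian and its fibers}

A \emph{dimension vector} $\alpha$ assigns a nonnegative integer to each vertex.
Put
\[
\Rep(\alpha)=\bigoplus_{\eps:j\to i}\Hom(\C^{\alpha_j},\C^{\alpha_i}),
\qquad
\langle\alpha,\beta\rangle
=\sum_{v\in\cS\cup\cR}\alpha_v\beta_v-\sum_{\eps:j\to i}\alpha_j\beta_i.
\]
A \emph{subrepresentation} of $A\in\Rep(\alpha)$ is a family of subspaces
$U_v\subseteq\C^{\alpha_v}$ with $A_\eps U_j\subseteq U_i$ for every link
$\eps:j\to i$.  We write $\gamma\into\alpha$ if every $A\in\Rep(\alpha)$ has a
subrepresentation with dimension vector $\gamma$.

For $A\in\Rep(\alpha)$ and $B\in\Rep(\beta)$, the \emph{block Jacobian} is
\[
J_{A,B}:\bigoplus_v\Hom(\C^{\alpha_v},\C^{\beta_v})
\longrightarrow\bigoplus_{\eps:j\to i}\Hom(\C^{\alpha_j},\C^{\beta_i}),
\qquad
f\longmapsto(f_iA_\eps-B_\eps f_j)_\eps.
\]
Thus
\begin{equation}\label{eq:index}
\dim\ker J_{A,B}-\dim\coker J_{A,B}=\langle\alpha,\beta\rangle.
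\end{equation}
Let $\ext(\alpha,\beta)$ be the minimum of $\dim\coker J_{A,B}$.  It is attained
for generic $(A,B)$.

\begin{lemma}[Fibers of the incidence projection]\label{lem:fiber}
The elements of $\Rep(\alpha+\beta)$ with a subrepresentation of dimension
vector $\alpha$ form a closed subset.  One has $\alpha\into\alpha+\beta$ if and
only if $\ext(\alpha,\beta)=0$.  In that case, for generic
$H\in\Rep(\alpha+\beta)$, these subrepresentations form a smooth projective
variety of pure dimension $\langle\alpha,\beta\rangle$.  In particular,
\begin{equation}\label{eq:euler}
\gamma\into\alpha\quad\Longrightarrow\quad\langle\gamma,\alpha-\gamma\rangle\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the variety of pairs $(H,U)$, where $U$ is a subrepresentation of $H$
with dimension vector $\alpha$.  It is a vector bundle over a product of
Grassmannians, so it is smooth and irreducible, of dimension
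$\dim\Rep(\alpha+\beta)+\langle\alpha,\beta\rangle$.  The projection
$\pi:Z\to\Rep(\alpha+\beta)$ is projective, so its image is closed.

Fix a point of $Z$ and choose complements to the $U_v$.  Write a nearby element
of $\Rep(\alpha+\beta)$ in blocks
$\bigl(\begin{smallmatrix}A_\eps&D_\eps\\C_\eps&B_\eps\end{smallmatrix}\bigr)$,
and nearby subspaces as graphs of maps $f_v$.  The equations of $Z$ are
\[
C_\eps=f_iA_\eps-B_\eps f_j+f_iD_\eps f_j.
\]
Linearizing at $C=0$, $f=0$ gives $\coker D\pi\cong\coker J_{A,B}$.  Every pair
$(A,B)$ occurs in this way.  Hence $\pi$ is submersive somewhere exactly when
$\ext(\alpha,\beta)=0$.  In characteristic zero this is equivalent to dominance,
and therefore to surjectivity.  Generic smoothness gives the statement about
fibers.
\end{proof}

Call $A\in\Rep(\alpha)$ \emph{typical} if the dimension vector $\gamma$ of each
of its subrepresentations satisfies $\gamma\into\alpha$.  By
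Lemma~\ref{lem:fiber}, typical elements form a dense open set.  This set is
invariant under changes of basis at the vertices.

\subsection{The rank formula}

A subrepresentation of $A$ with dimension vector $\gamma$ selects a family of
rows of $J_{A,B}$ that involves only a limited number of unknowns.  The rows
outnumber those unknowns by $-\langle\gamma,\beta\rangle$.  This is the kind of
obstruction that appears in Rado's theorem, and generically there is no other.

\begin{theorem}[Block Rado formula {\cite[Theorem~5.4]{Schofield}}]\label{thm:rado}
For all dimension vectors $\alpha$ and $\beta$,
\[
\ext(\alpha,\beta)=\max_{\gamma\into\alpha}\bigl(-\langle\gamma,\beta\rangle\bigr).
\]
\end{theorem}

A proof is included in Appendix~\ref{app:rank}.

\section{Geometric realization of admissible rank vectors}\label{sec:realization}

\subsection{The generic rank without the moment equation}

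Fix $n$, $m_i$ and $r_i$ with $r_i\le m_in$.  Consider the network with senders
$1,\dots,\ell$, a single receiver, and $m_i$ links from sender $i$.  We write its
dimension vectors as $(a_1,\dots,a_\ell;a)$, and put
\[
\alpha=(r_1,\dots,r_\ell;n),\qquad
\beta=(m_1n-r_1,\dots,m_\ell n-r_\ell;n).
\]
The map $\Psi_T$ is defined for every tuple $T=(T_{is})$, whether or not it
satisfies the moment equation in \eqref{eq:moment}.

\begin{proposition}[Generic defect]\label{prop:defect}
On a dense open set of tuples $T$,
\[
\dim\ker\Psi_T
=\max_{(a_1,\dots,a_\ell;a)\into\alpha}\Bigl(\sum_ir_ia_i-na\Bigr).
\]
\end{proposition}

\begin{proof}
For $1\le t\le m_i$, let $W_{it}\in\C^{r_i\times n}$ have as its $s$th row the
$t$th row of $T_{is}$, and let $V_{it}=W_{it}^*$.  Then
\[
\Psi_T(X)=\Psi_{V,W}(X):=\sum_{i,t}V_{it}X_iW_{it}.
\]
A complex polynomial in $(V,W)$ that vanishes whenever $V=W^*$ is zero.  Apply
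this to a nonzero minor of maximal size.  It follows that, outside a proper real
algebraic set, $\Psi_T$ has the same rank as $\Psi_{V,W}$ for generic
independent $V$ and $W$.  We compute the latter, regarding $V$ as an element of
$\Rep(\alpha)$.

Assume that each map $[W_{i1}\ \cdots\ W_{im_i}]:(\C^n)^{m_i}\to\C^{r_i}$ is
surjective.  Parametrize its kernel by an injection with components
$B_{it}:\C^{m_in-r_i}\to\C^n$.  This gives $B\in\Rep(\beta)$, and a generic $B$
arises from some such $W$.  Under the trace pairing, $F\in M_n$ annihilates the
image of $\Psi_{V,W}$ exactly when
\[
\sum_tW_{it}FV_{it}=0\qquad(1\le i\le\ell).
\]
This says that there are maps $f_i$, necessarily unique, with
$FV_{it}=B_{it}f_i$ for all $i,t$.  The annihilator is therefore isomorphic to
$\ker J_{V,B}$.

For $\gamma=(a_1,\dots,a_\ell;a)$ one has
\[
\langle\gamma,\beta\rangle
=an+\sum_ia_i(m_in-r_i)-\sum_im_ia_in=na-\sum_ir_ia_i.
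\]
Taking $\gamma=\alpha$ and using \eqref{eq:index}, we obtain
\[
\dim\ker\Psi_{V,W}=\sum_ir_i^2-n^2+\dim\ker J_{V,B}=\dim\coker J_{V,B}.
\]
The generic value is thus $\ext(\alpha,\beta)$, and Theorem~\ref{thm:rado}
finishes the proof.
\end{proof}

\subsection{Excluding the subspace obstructions}

The maximum in Proposition~\ref{prop:defect} runs over a set that is defined
only recursively.  The next result shows that conditions (b) and (c) control all
of its members.

\begin{proposition}[Quadratic inequality]\label{prop:quadratic}
Assume \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:main}.  If
$\gamma=(a_1,\dots,a_\ell;a)\into\alpha$, then $\sum_ia_i^2\le a^2$.
\end{proposition}

\begin{proof}
Choose a generic $V\in\Rep(\alpha)$ and a subrepresentation
$(U_1,\dots,U_\ell;U)$ with dimension vector $\gamma$.  By (b), $r_i\le n$, so
each $V_{i1}$ is injective and $a_i\le a$.  Suppose that $\sum_ia_i^2>a^2$.  Then
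$a>0$.  Also $a<n$, by (b) and $a_i\le r_i$.  Put
\[
x_i=\frac{a_i}a,\qquad y_i=\frac{r_i-a_i}{n-a},\qquad Q=\sum_ix_i^2>1.
\]
Dividing the inequality $\langle\gamma,\alpha-\gamma\rangle\ge0$ from
\eqref{eq:euler} by $a(n-a)$ gives
\begin{equation}\label{eq:upper}
\sum_im_ix_i\le1+\sum_ix_iy_i.
\end{equation}
We claim that
\begin{equation}\label{eq:lower}
\sum_im_ix_i\ge1+Q.
\end{equation}

If $x_i\le m_i/2$ for every $i$, the left side is at least $2Q>1+Q$.  Otherwise
relabel so that $x_1>m_1/2$.  Since $x_1\le1$, this forces $m_1=1$.  Let
$P=\im V_{11}$, a subspace of dimension $r_1$.  For $j\ne1$, the maps $V_{jt}$
induce a generic linear map
\[
\C^{r_j}\longrightarrow(\C^n/P)^{m_j},
\]
which is injective by (c).  It carries $U_j$ into $((U+P)/P)^{m_j}$.  Since
$U\cap P$ contains $V_{11}U_1$, the quotient $(U+P)/P$ has dimension at most
$a-a_1$.  Hence
\[
x_j\le m_j(1-x_1)\qquad(j\ne1).
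\]
If $x_1=1$, this would give $Q=1$.  So $x_1<1$, and
$m_jx_j\ge x_j^2/(1-x_1)$ for $j\ne1$.  Therefore
\begin{align*}
\sum_im_ix_i-Q
&\ge x_1(1-x_1)+\frac{x_1}{1-x_1}\,(Q-x_1^2)\\
&>x_1(1-x_1)+x_1(1+x_1)=2x_1>1.
\end{align*}
This proves \eqref{eq:lower}.

Together, \eqref{eq:upper} and \eqref{eq:lower} give $\sum_ix_iy_i\ge Q$.  By the
Cauchy--Schwarz inequality, $\sum_iy_i^2\ge Q$ as well.  Consequently
\[
\sum_ir_i^2=\sum_i\bigl(ax_i+(n-a)y_i\bigr)^2
\ge\bigl(a+(n-a)\bigr)^2Q>n^2,
\]
contrary to (b).
\end{proof}

\begin{corollary}[Generic independence]\label{cor:independent}
Under \textup{(b)} and \textup{(c)}, the map $\Psi_T$ is injective for a dense
open set of tuples $T$.
\end{corollary}

\begin{proof}
For $(a_1,\dots,a_\ell;a)\into\alpha$, Proposition~\ref{prop:quadratic} and the
Cauchy--Schwarz inequality give $\sum_ir_ia_i\le na$.  The maximum in
Proposition~\ref{prop:defect} is therefore zero.
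\end{proof}

\subsection{Restoring the moment equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\Phi$ is extreme.  The moment equation writes $I_n$ as a sum
of matrices $T_{is}^*T_{is}$ of rank at most $m_i$, which gives (a).  Injectivity
of $\Psi_T$ gives (b).

For (c), let $m_i=1$ and let $P$ be the span of the vectors $T_{is}^*$.  The
products $T_{is}^*T_{is'}$ span all matrices supported on $P$.  If
$r_j>m_j(n-r_i)$, some nonzero linear combination $T'$ of the $T_{js}$ vanishes
on $P^\perp$.  Then $T'^*T'$ is nonzero, is supported on $P$, and lies in the
span of the $T_{js}^*T_{js'}$.  This contradicts injectivity of $\Psi_T$.

Conversely, assume (a)--(c).  By (a), the matrix $G=\sum_{i,s}T_{is}^*T_{is}$ is
invertible for a dense open set of tuples $T$.  By
Corollary~\ref{cor:independent}, we can choose such a tuple with $\Psi_T$
injective.  The matrices $\widetilde T_{is}=T_{is}G^{-1/2}$ satisfy the moment
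equation, and
\[
\Psi_{\widetilde T}(X)=G^{-1/2}\Psi_T(X)G^{-1/2}.
\]
So $\Psi_{\widetilde T}$ is injective.  In particular, the $\widetilde T_{is}$ are
linearly independent for each $i$.  They define an extreme instrument with Kraus
ranks $r_i$.
\end{proof}

Corollary~\ref{cor:povm} is the case $m_1=\dots=m_\ell=1$.  The normalization just
used changes the spectra of the effects.  To keep them fixed we use a submersion
argument for the moment map, which plays the role of the one in \cite{Li}.  The
computation is standard in symplectic geometry.

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
Let $\mathcal O_i$ be the unitary orbit of $E_i$.  An element of $\mathcal O_i$ is
determined by the flag obtained by adding up its eigenspaces in decreasing order
of eigenvalue.  Moving this flag defines a smooth action $E\mapsto g\cdot E$ of
$GL_n(\C)$ on $\mathcal O_i$, which extends unitary conjugation.  The range of
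$g\cdot E$ is the image under $g$ of the range of $E$.

For $E'\in\prod_i\mathcal O_i$ and a traceless Hermitian matrix $H$, set
\[
\mu(H,E')=\sum_ie^H\cdot E_i'-I_n.
\]
This matrix is traceless and Hermitian, and $\mu(0,E)=0$.  Work in an orthonormal
eigenbasis of $E_i$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$.  Write $H$ as
the sum of an upper triangular matrix and the skew-Hermitian matrix $S$ that has
zero diagonal and agrees with $H$ below the diagonal.  Upper triangular matrices
preserve the flag.  Hence the derivative of $e^{tH}\cdot E_i$ at $t=0$ is
$[S,E_i]$, whose $(k,l)$ entry is $|\lambda_k-\lambda_l|H_{kl}$.  It follows that
\[
\tr\bigl(H[S,E_i]\bigr)=\sum_{k,l}|\lambda_k-\lambda_l|\,|H_{kl}|^2\ge0,
\]
with equality only if $H$ commutes with $E_i$.  Sum over $i$.  By irreducibility,
the derivative of $\mu$ with respect to $H$ at $(0,E)$ is positive definite, and
so invertible.  The implicit function theorem gives a continuous function
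$H(E')$ near $E$ with $H(E)=0$ and $\mu(H(E'),E')=0$.

A POVM is extreme exactly when the spaces of matrices supported on the ranges of
its effects are linearly independent.  This property of the ranges is preserved
when all of them are moved by one $g\in GL_n(\C)$.  By
Corollary~\ref{cor:independent}, it holds on a dense subset of the product of
Grassmannians.  The map from $\mathcal O_i$ to the Grassmannian is open, so there
are tuples $E'$ arbitrarily close to $E$ whose ranges have the property.  The
POVMs $(e^{H(E')}\cdot E_i')$ are then extreme, have the prescribed spectra, and
converge to $E$.
\end{proof}

\section{Symmetric networks and alignment fibers}\label{sec:networks}

Throughout this section the network is symmetric.  Write $(a,b)$ for the
dimension vector equal to $a$ at every sender and $b$ at every receiver.  For any
dimension vector $\gamma$, let $\bar a(\gamma)$ and $\bar b(\gamma)$ be its
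averages over $\cS$ and $\cR$.  Since $|\cE|=p|\cS|=q|\cR|$,
\begin{equation}\label{eq:average}
\langle\gamma,(a',b')\rangle
=|\cE|\Bigl(\frac{\bar a(\gamma)\,a'}p+\frac{\bar b(\gamma)\,b'}q
-\bar a(\gamma)\,b'\Bigr).
\end{equation}
For $a\ge1$ and $b\ge0$, define
\[
x=\frac b{qa},\qquad
\sigma(a,b)=\min\Bigl\{\frac{\bar b(\gamma)}{q\,\bar a(\gamma)}:
\gamma\into(a,b),\ \bar a(\gamma)>0\Bigr\}.
\]
Thus $\sigma(a,b)\le x$, and the minimum can be computed from the
subrepresentations of any typical element of $\Rep(a,b)$.  We evaluate it in two
ranges.

\begin{lemma}[Balanced range]\label{lem:balanced}
If $x(1-x)\ge1/\kappa$, then $\sigma(a,b)=x$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(a,b)$ and fix a typical $A\in\Rep(a,b)$.  The function
$\varphi=\bar b-\sigma q\bar a$ is nonnegative on subrepresentations of $A$, and
\[
\varphi(U+U')+\varphi(U\cap U')=\varphi(U)+\varphi(U').
\]
The subrepresentations on which $\varphi$ vanishes are therefore closed under
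sums, and there is a largest one.  Its dimension vector is the componentwise
largest $\gamma\into(a,b)$ with $\varphi(\gamma)=0$.  This description does not
involve $A$ and is invariant under automorphisms of the network.  By symmetry,
that vector has the form $(a',b')$, with $a'>0$ and $b'=\sigma qa'$.

Suppose that $\sigma<x$.  Put $a''=a-a'$ and $b''=b-b'$.  Then
$b''=q(xa-\sigma a')>qxa''$.  By \eqref{eq:euler} and \eqref{eq:average},
$a'a''/p+b'b''/q\ge a'b''$.  Dividing by $a'$, we get
\[
\frac{a''}p\ge(1-\sigma)b''>(1-x)\,qxa''\ge\frac{qa''}\kappa=\frac{a''}p,
\]
a contradiction.
\end{proof}

Reversing every link gives another symmetric network, in which $p$ and $q$ are
exchanged and $\kappa$ is unchanged.  Denote its minimum function by
$\sigma^\dagger$.

\begin{lemma}[Reflection]\label{lem:reflection}
If $x\ge1$, then $\sigma(a,b)=1$.  If $x<1$, then
\[
\sigma(a,b)=1-\frac1{\kappa\,\sigma^\dagger(qa-b,a)}.
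\]
\end{lemma}

\begin{proof}
For $A\in\Rep(a,b)$ and a receiver $i$, combine the maps on the links ending at
$i$ into one map $A_i:(\C^a)^q\to\C^b$.  If $x\ge1$, these maps are generically
injective.  Every subrepresentation then has $\bar b\ge q\bar a$, and equality
holds for the one generated by all the sender spaces.

Let $x<1$ and $z=qa-b$.  Generically each $A_i$ is surjective, with a kernel
$Z_i\subseteq(\C^a)^q$ of dimension $z$.  The coordinate projections $Z_i\to\C^a$
define a representation $A^\dagger$ of the reversed network with dimension vector
$(z,a)$.  Up to changes of basis at the vertices of $\cR$, both $A$ and
$A^\dagger$ are determined by the tuple $(Z_i)$.  Generic representations of
either network arise in this way.  We may therefore choose $(Z_i)$ so that both
are typical.

Take subspaces $U_j\subseteq\C^a$ for $j\in\cS$, with average dimension
$\bar u>0$.  Put
\[
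Z_i'=Z_i\cap\bigoplus_{\eps:j\to i}U_j,
\]
and let $\bar z$ be the average of $\dim Z_i'$.  The smallest receiver spaces
that complete $(U_j)$ to a subrepresentation of $A$ have average dimension
$q\bar u-\bar z$.  The $Z_i'$ are the largest spaces that complete $(U_j)$ to a
subrepresentation of $A^\dagger$.  Hence
\[
\sigma(a,b)=1-\frac1q\max\frac{\bar z}{\bar u},
\qquad
\sigma^\dagger(z,a)=\frac1p\Bigl(\max\frac{\bar z}{\bar u}\Bigr)^{-1},
\]
where both maxima run over all such families $(U_j)$.  The formula follows.
\end{proof}

\begin{proposition}[Evaluation of the minimum]\label{prop:slope}
Suppose that $\kappa\le3$, or that $\kappa\ge4$ and $x\ge1-c_\infty$.  Then
$\sigma(a,b)$ is the largest element of $\Sigma_\kappa$ not exceeding $x$.
\end{proposition}

\begin{proof}
For $\kappa\ge4$, the interval $[1-c_\infty,c_\infty]$ is the set on which
$x(1-x)\ge1/\kappa$, so Lemma~\ref{lem:balanced} applies there.  Put
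$c_{-1}=\infty$.  Every remaining value of $x$ satisfies $c_k\le x<c_{k-1}$ for
some $k\ge0$, and we must show that $\sigma(a,b)=c_k$.

We use induction on $k$, for all symmetric networks with the given $\kappa$ at
once.  The case $k=0$ is the first part of Lemma~\ref{lem:reflection}.  For
$k\ge1$, the ratio attached to $(qa-b,a)$ on the reversed network is
$x^\dagger=a/(p(qa-b))$, and
\[
x=1-\frac1{\kappa x^\dagger}.
\]
Thus $c_{k-1}\le x^\dagger<c_{k-2}$.  By induction,
$\sigma^\dagger(qa-b,a)=c_{k-1}$, and Lemma~\ref{lem:reflection} gives
$\sigma(a,b)=c_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:align}]
Put
\[
\alpha=(d,N-e),\qquad\beta=(M-d,e),\qquad
x=\frac{N-e}{qd},\qquad y=\frac{M-d}{pe}.
\]
Condition \eqref{eq:criterion} says that $1-y\le c\le x$.  An alignment is a
subrepresentation of $H\in\Rep(\alpha+\beta)$ with dimension vector $\alpha$.  By
Lemma~\ref{lem:fiber}, feasibility is equivalent to $\ext(\alpha,\beta)=0$, and
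the generic fiber is then as stated.  By \eqref{eq:average},
\[
\langle\gamma,\beta\rangle
=|\cE|\,e\Bigl(\frac{\bar b(\gamma)}q-(1-y)\,\bar a(\gamma)\Bigr).
\]
Theorem~\ref{thm:rado} therefore shows that alignment is feasible if and only if
\begin{equation}\label{eq:slope}
\sigma(d,N-e)\ge1-y.
\end{equation}
When Proposition~\ref{prop:slope} applies, \eqref{eq:slope} says precisely that
$\Sigma_\kappa$ meets $[1-y,x]$.

It remains to treat $\kappa\ge4$ and $x<1-c_\infty$.  If $x+y<1$, both
\eqref{eq:slope} and \eqref{eq:criterion} fail.  Otherwise $y>c_\infty$.
Transposing the channel matrices and replacing the subspaces by their
annihilators identifies our problem with an alignment problem on the reversed
network, with $(M,d,p)$ and $(N,e,q)$ exchanged.  This exchanges $x$ and $y$, so
the case already proved applies.  It shows that alignment is feasible exactly
when $\Sigma_\kappa$ meets $[1-x,y]$.  Since $\Sigma_\kappa$ is invariant under
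$c\mapsto1-c$, this is the required condition.
\end{proof}

\section{Consequences and specializations}\label{sec:consequences}

\subsection{The closure of the extreme instruments}

For channels, the closure of the set of extreme points consists of the maps with
Kraus rank at most $n$ \cite{Ruskai}.  The general description is as follows.

\begin{corollary}[Closure of the extreme points]\label{cor:closure}
An instrument is a limit of extreme instruments if and only if its Kraus ranks
satisfy \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
The Kraus ranks are the ranks of the Choi matrices, so they cannot increase in a
limit.  Conditions (b) and (c) are preserved when ranks decrease.  This proves
necessity.

Conversely, Corollary~\ref{cor:independent} allows us to approximate the Kraus
operators by tuples $T$ with $\Psi_T$ injective.  The matrices
$G=\sum T_{is}^*T_{is}$ tend to $I_n$.  The normalized tuples $(T_{is}G^{-1/2})$
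define extreme instruments that converge to the given one.
\end{proof}

\begin{example}[Equal ranks and packings]\label{ex:packing}
For $\ell\ge2$, an extreme POVM with $\ell$ effects of the same rank $r\ge1$
exists exactly when $2r\le n$ and $n/r\le\ell\le n^2/r^2$.  On $\C^5$ there is
thus one with six effects of rank two, although at most four axis-parallel
squares of side two fit in a square of side five.  There is also one with ranks
$(3,2,2,2,2)$, for which $\sum r_i^2=n^2$.

Condition (c) matters for instruments too.  With $n=7$ and $(m_1,m_2)=(1,2)$, the
ranks $(6,3)$ satisfy (a) and (b) but not (c).
\end{example}

\subsection{Cellular networks and the interference channel}

The network with $K$ cells of $L$ senders is symmetric, with $p=K-1$,
$q=(K-1)L$ and $\kappa=(K-1)^2L$.  Condition \eqref{eq:criterion} becomes
\begin{equation}\label{eq:cell}
N\ge Ld\bigl(1+c(K-1)\bigr),\qquad
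M\ge d\bigl(1+(1-c)(K-1)L\bigr).
\end{equation}
The largest feasible number of streams per sender is therefore the integer part
of
\[
\max_{c\in\Sigma_\kappa}\ \min\Bigl\{\frac{N/L}{1+c(K-1)},\
\frac M{1+(1-c)(K-1)L}\Bigr\}.
\]
The transposition argument above gives the same answer for the downlink.

\begin{proof}[Proof of Corollary~\ref{cor:proper}]
Adding the inequalities in \eqref{eq:cell} gives $M+N\ge(KL+1)d$.  Conversely,
put $d_0=(M+N)/(KL+1)$ and suppose that $d\le d_0$.  There is a real number $c$
such that
\[
N=Ld_0u,\quad M=d_0v,\qquad
u=1+c(K-1),\quad v=1+(1-c)(K-1)L.
\]
Both $u$ and $v$ are positive.  The hypothesis reads $uv\ge u+v$, or
$(u-1)(v-1)\ge1$, which is $\kappa c(1-c)\ge1$.  Hence $\kappa\ge4$ and
$c\in[1-c_\infty,c_\infty]$.  Since $d\le d_0$, this $c$ satisfies
\eqref{eq:cell}.
\end{proof}

\begin{example}[Four users]
For $K=4$ and $L=1$ one has $\kappa=9$, $c_1=8/9$, $c_2=7/8$ and
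$c_\infty=(3+\sqrt5)/6\approx0.8727$.  Each system below has as many equations as
unknowns, so only one value of $c$ can satisfy \eqref{eq:cell}.
\[
\begin{array}{c|c|c}
(M,N,d)&c&\text{feasible}\\ \hline
(7,13,4)&3/4&\text{yes}\\
(11,29,8)&7/8&\text{yes}\\
(5,15,4)&11/12&\text{no}
\end{array}
\]
In the first row $M<2d$ and $d$ divides neither $M$ nor $N$, so the sufficient
conditions of \cite{RLL,BCT,RLW} recalled in the introduction do not apply.  The
second row lies at an isolated point of $\Sigma_9$, and the third in a gap.
\end{example}

For networks without symmetry, Lemma~\ref{lem:fiber} and Theorem~\ref{thm:rado}
still give a finite recursion, but we have not found a closed criterion.  We have
also not addressed the number of alignments when there are finitely many.

\appendix
\section{Proof of the block Rado formula}\label{app:rank}

We follow Schofield's argument \cite[Section~5]{Schofield}.  Restricting to a
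subrepresentation of $A$, or passing to a quotient of $B$, induces a surjection
between the cokernels of the block Jacobians.  Together with \eqref{eq:index},
this gives
\begin{align}
\gamma\into\alpha&\quad\Longrightarrow\quad
\ext(\alpha,\beta)\ge\ext(\gamma,\beta)\ge-\langle\gamma,\beta\rangle,
\label{eq:sub}\\
\gamma\into\beta&\quad\Longrightarrow\quad
\ext(\alpha,\beta)\ge\ext(\alpha,\beta-\gamma)\ge-\langle\alpha,\beta-\gamma\rangle.
\label{eq:quot}
\end{align}
By \eqref{eq:sub}, it suffices to find one $\gamma\into\alpha$ with
$\ext(\alpha,\beta)=-\langle\gamma,\beta\rangle$.  We use induction on
$\sum_v\alpha_v$.

For a dimension vector $\rho$ bounded by $\alpha$ and $\beta$, let $Y_\rho$ be the
variety of triples $(A,B,f)$ such that $J_{A,B}f=0$ and each $f_v$ has rank
$\rho_v$.  The possible $f$ form an irreducible variety of dimension
\[
\sum_v\bigl(\alpha_v\beta_v-(\alpha_v-\rho_v)(\beta_v-\rho_v)\bigr).
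\]
For fixed $f$, the image of the linear map
$(A_\eps,B_\eps)\mapsto f_iA_\eps-B_\eps f_j$ consists of the maps that send
$\ker f_j$ into $\im f_i$.  It has codimension
$(\alpha_j-\rho_j)(\beta_i-\rho_i)$.  Thus $Y_\rho$ is a vector bundle over an
irreducible base, and
\[
\dim Y_\rho=\dim\Rep(\alpha)+\dim\Rep(\beta)
+\langle\alpha,\beta\rangle-\langle\alpha-\rho,\beta-\rho\rangle.
\]

Over the open set of pairs $(A,B)$ on which $J_{A,B}$ has maximal rank, the
kernels form a vector bundle of rank
$\langle\alpha,\beta\rangle+\ext(\alpha,\beta)$.  Let $\rho$ be the rank vector of
$f$ at a generic point of this bundle.  The bundle and $Y_\rho$ then have a dense
open subset in common.  Comparing dimensions yields
\begin{equation}\label{eq:generic}
\ext(\alpha,\beta)=-\langle\alpha-\rho,\beta-\rho\rangle.
\end{equation}
The kernel and image of $f$ are subrepresentations of $A$ and $B$.  They exist for
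a dense set of pairs $(A,B)$, so the closedness in Lemma~\ref{lem:fiber} gives
$\alpha-\rho\into\alpha$ and $\rho\into\beta$.

If $\rho=0$, take $\gamma=\alpha$.  Otherwise \eqref{eq:sub}, \eqref{eq:quot} and
\eqref{eq:generic} give
\[
\ext(\alpha,\beta)\ge\ext(\alpha-\rho,\beta)
\ge-\langle\alpha-\rho,\beta-\rho\rangle=\ext(\alpha,\beta).
\]
By induction, $\ext(\alpha-\rho,\beta)=-\langle\gamma,\beta\rangle$ for some
$\gamma\into\alpha-\rho$.  The relation $\into$ is transitive, so
$\gamma\into\alpha$.  This proves Theorem~\ref{thm:rado}.

\section*{Use of artificial intelligence}
This paper, including its proofs, was written by an AI language model.  The
account of work before 2026 and the bibliographic details are given from memory.

\begin{thebibliography}{99}

\bibitem{Arveson} W.~B. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math.
\textbf{123} (1969), 141--224.

\bibitem{BGP} I.~N. Bernstein, I.~M. Gelfand and V.~A. Ponomarev, \emph{Coxeter
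functors and Gabriel's theorem}, Russian Math. Surveys \textbf{28} (1973), 17--32.

\bibitem{BCT} G.~Bresler, D.~Cartwright and D.~Tse, \emph{Feasibility of
interference alignment for the MIMO interference channel}, IEEE Trans. Inform.
Theory \textbf{60} (2014), 5573--5586.

\bibitem{CCG} E.~Carlini, M.~V. Catalisano and A.~V. Geramita, \emph{Subspace
arrangements, configurations of linear spaces and the quadrics containing them},
J. Algebra \textbf{362} (2012), 70--83.

\bibitem{Choi} M.-D. Choi, \emph{Completely positive linear maps on complex
matrices}, Linear Algebra Appl. \textbf{10} (1975), 285--290.

\bibitem{DLP} G.~M. D'Ariano, P.~Lo~Presti and P.~Perinotti, \emph{Classical
randomness in quantum measurements}, J. Phys. A \textbf{38} (2005), 5979--5991.

\bibitem{DPS} G.~M. D'Ariano, P.~Perinotti and M.~Sedl\'ak, \emph{Extremal quantum
protocols}, J. Math. Phys. \textbf{52} (2011), 082202.

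\bibitem{daSilva} J.~M.~S.~T. da~Silva, \emph{On quantum channels: extreme points,
topology, and categorical properties}, arXiv:2608.20689.

\bibitem{FL} S.~Friedland and R.~Loewy, \emph{On the extreme points of quantum
channels}, Linear Algebra Appl. \textbf{498} (2016), 553--573.

\bibitem{GBS} \'O.~Gonz\'alez, C.~Beltr\'an and I.~Santamar\'ia, \emph{A feasibility
test for linear interference alignment in MIMO channels with constant
coefficients}, IEEE Trans. Inform. Theory \textbf{60} (2014), 1840--1856.

\bibitem{HP} E.~Haapasalo and J.-P. Pellonp\"a\"a, paper on the rank combinations
of extreme POVMs and an associated packing problem (exact title not verified).

\bibitem{Kac} V.~G. Kac, \emph{Infinite root systems, representations of graphs and
invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem{Li} D.~Li, \emph{Rank stabilization for sparse coordinate completion of
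unit-norm tight frames}, arXiv:2609.33388.

\bibitem{LY} T.~Liu and C.~Yang, \emph{Genie chain and degrees of freedom of
symmetric MIMO interference broadcast channels}, preprint, 2013.

\bibitem{Rado} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math.
\textbf{13} (1942), 83--89.

\bibitem{RLL} M.~Razaviyayn, G.~Lyubeznik and Z.-Q. Luo, \emph{On the degrees of
freedom achievable through interference alignment in a MIMO interference channel},
IEEE Trans. Signal Process. \textbf{60} (2012), 812--821.

\bibitem{Reineke} M.~Reineke, \emph{Dimension expanders via quiver
representations}, J. Comb. Algebra \textbf{8} (2024), 111--119.

\bibitem{RLW} L.~Ruan, V.~K.~N. Lau and M.~Z. Win, \emph{The feasibility conditions
for interference alignment in MIMO networks}, IEEE Trans. Signal Process.
\textbf{61} (2013), 2066--2077.

\bibitem{Ruskai} M.~B. Ruskai, \emph{Some open problems in quantum information
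theory}, arXiv:0708.1902.

\bibitem{Schofield} A.~Schofield, \emph{General representations of quivers}, Proc.
London Math. Soc. (3) \textbf{65} (1992), 46--64.

\bibitem{SY} G.~Sridharan and W.~Yu, \emph{Degrees of freedom of MIMO cellular
networks: decomposition and linear beamforming design}, IEEE Trans. Inform. Theory
\textbf{61} (2015), 3339--3364.

\bibitem{WGJ} C.~Wang, T.~Gou and S.~A. Jafar, \emph{Subspace alignment chains and
the degrees of freedom of the three-user MIMO interference channel}, IEEE Trans.
Inform. Theory \textbf{60} (2014), 2432--2479.

\bibitem{YGJK} C.~M. Yetis, T.~Gou, S.~A. Jafar and A.~H. Kayran, \emph{On
feasibility of interference alignment in MIMO interference networks}, IEEE Trans.
Signal Process. \textbf{58} (2010), 4771--4782.

\end{thebibliography}

\end{document}
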